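# Counting circles for Kleinian groups with infinite Bowen–Margulis–Sullivan measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Shah determined the asymptotic distribution of small circles in a packing invariant under a Kleinian group with finite Bowen–Margulis–Sullivan measure. We remove this finiteness hypothesis. If the critical exponent satisfies $\delta>1$, their formula holds, with the orbit counting function as normalisation, for every group with a unique conformal measure and every tame packing. This covers all groups of divergence type with $\delta>1$. It also covers degenerate groups for which the number of circles has order $T^2/(\log T)^{3/2}$. For groups of divergence type with arbitrary $\delta$, the formula holds on average for every packing of finite skinning size. The threshold is exact: for each $\delta\in(0,1]$ we construct a group of divergence type and a tame packing whose circles have no asymptotic distribution.

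## 1. Introduction

### 1.1. Notation

Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be a non-elementary discrete group with limit set $\Lambda$ and critical exponent $\delta$. It may have torsion and need not be finitely generated. Let $o=(0,1)$ in the upper half-space $\mathbb H^3$, and put $\overline{\mathbb H}=\mathbb H^3\cup\hat{\mathbb C}$ and
$$|\gamma|=d(o,\gamma o),\qquad V(x,y;t)=\#\{\gamma\in\Gamma:d(x,\gamma y)\le t\},\qquad V(t)=V(o,o;t).$$
The function $b_z(x)=d(x,z)-d(o,z)$ extends continuously to $z\in\overline{\mathbb H}$.

A *conformal measure* is a finite measure $\lambda$ on $\Lambda$ such that $d(g_*\lambda)(\xi)=e^{-\delta b_\xi(go)}d\lambda(\xi)$ for all $g\in\Gamma$. On $\mathbb C$ we put
$$d\omega_\lambda=(1+|z|^2)^\delta\,d\lambda .$$
Non-zero conformal measures exist and have support $\Lambda$, and $V(t)=O(e^{\delta t})$ [S1]. The group is of *divergence type* if $\sum_\gamma e^{-\delta|\gamma|}=\infty$. In that case there is exactly one conformal probability measure [Ro, Cor. 1.8].

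For a circle or line $C$, let $r(C)\in(0,\infty]$ be its radius, $\hat C$ the hyperbolic plane it bounds, and $\Gamma_C$ its stabiliser. Let $\pi_C:\overline{\mathbb H}\setminus C\to\hat C$ be the orthogonal projection. Put
$$x_C=\pi_C(o),\qquad d(C)=d(o,\hat C),\qquad \rho_C(z)=e^{-b_z(\pi_Cz)}.$$

A *packing* is an infinite set of circles $\mathcal P=\Gamma C_1\sqcup\dots\sqcup\Gamma C_q$ that is locally finite: each compact subset of $\mathbb H^3$ meets only finitely many of the planes $\hat C$. Circles may intersect. For bounded $E\subset\mathbb C$ let
$$N_T(E)=\#\{C\in\mathcal P: C\cap E\neq\emptyset,\ r(C)>1/T\}.$$

Fix continuous functions $\chi_i\ge0$ on $\hat C_i$ with $\sum_{h\in\Gamma_{C_i}}\chi_i\circ h=1$, such that $\operatorname{supp}\chi_i\cap\Gamma_{C_i}K$ is compact for every compact $K$. The Oh–Shah *skinning size*, with respect to a conformal probability measure $\nu$, is
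$$\operatorname{sk}(\mathcal P)=\sum_i\int_{\Lambda\setminus C_i}\chi_i(\pi_{C_i}\eta)\,\rho_{C_i}(\eta)^\delta\,d\nu(\eta).$$

### 1.2. Previous results

**Theorem (Oh–Shah [OS, Theorems 1.4 and 1.6]).** *Suppose that the Bowen–Margulis–Sullivan measure $m^{\rm BMS}$ is finite and $\operatorname{sk}(\mathcal P)<\infty$. Then for every bounded Borel set $E$ with $\omega_\nu(\partial E)=0$,*
$$\lim_{T\to\infty}\frac{N_T(E)}{T^\delta}=\frac{\operatorname{sk}(\mathcal P)}{\delta\,|m^{\rm BMS}|}\,\omega_\nu(E).$$
*Both hypotheses hold if $\Gamma$ is geometrically finite and $\delta>1$.*

Parkkonen and Paulin [PP] extended this to other shapes, still with $m^{\rm BMS}$ finite. For geometrically finite groups, error terms were obtained by Lee–Oh [LO], Pan [Pa], Kontorovich–Lutsko [KL] and most recently Edwards [Ed].

Roblin [Ro] proved that $V(t)\sim e^{\delta t}/(\delta|m^{\rm BMS}|)$ if $m^{\rm BMS}$ is finite, and that $V(t)=o(e^{\delta t})$ otherwise. In the infinite case, the equidistribution results I know of need special structure. The main example is the local mixing theorem of Oh and Pan [OP] for abelian covers of convex cocompact manifolds, with its counting applications.

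More is known about the total orbit count $V(t)$. Boulanger [Bo] compared it with the heat kernel and found its order of growth for degenerate groups of bounded geometry. The preprint [BK] gives a spectral description of it when $\delta>1$.

### 1.3. New results

A parabolic fixed point $p$ is *bounded* if its stabiliser acts cocompactly on $\Lambda\setminus\{p\}$.

**Definition.** A packing is *tame* if all the points $x_C$, $C\in\mathcal P$, lie in $\Gamma(K_0\cup H_1\cup\dots\cup H_n)$. Here $K_0\subset\mathbb H^3$ is compact, $n\ge0$, and the $H_j$ are horoballs at bounded parabolic points.

Every packing of a geometrically finite group is tame (§5.1). For arbitrary $\Gamma$, a packing is tame if each $C_i$ either misses $\Lambda$ or has $\Gamma_{C_i}\backslash\hat C_i$ compact. This follows from $x_{\gamma C}=\gamma\pi_C(\gamma^{-1}o)$.

**Theorem A.** *Let $\Gamma$ be any Kleinian group with $\delta>1$, and let $\mathcal P$ be a tame packing.*

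1. *Suppose $\Gamma$ has a unique conformal probability measure $\nu$, as is the case in divergence type. Then $0<\operatorname{sk}(\mathcal P)<\infty$, and for every bounded Borel set $E$ with $\omega_\nu(\partial E)=0$,*
$$\lim_{T\to\infty}\frac{N_T(E)}{V(\log T)}=\operatorname{sk}(\mathcal P)\,\omega_\nu(E).$$
2. *In general, for every sequence $T_k\to\infty$ there are a subsequence and a conformal measure $\lambda\ne0$ such that $N_{T_k}(E)/V(\log T_k)\to\omega_\lambda(E)$ for all bounded Borel $E$ with $\omega_\lambda(\partial E)=0$. Moreover $N_T(E)\asymp V(\log T)$ for every bounded $E$ whose interior meets $\Lambda$.*

When $m^{\rm BMS}$ is finite, Roblin's asymptotic turns part 1 into the Oh–Shah formula. The next theorem needs neither tameness nor $\delta>1$.

**Theorem B.** *Let $\Gamma$ be of divergence type and let $\mathcal P$ be a packing with $\operatorname{sk}(\mathcal P)<\infty$. Let $E$ be a bounded Borel set with $\omega_\nu(\partial E)=0$. Put*
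$$w(t)=e^{-\delta t}V(t),\qquad \mathcal E(t)=\frac{N_{e^t}(E)}{V(t)}-\operatorname{sk}(\mathcal P)\,\omega_\nu(E).$$
*Then $\int_0^X\mathcal E\,w\,dt=o\big(\int_0^Xw\,dt\big)$ as $X\to\infty$. If $\delta>1$, the same holds with $|\mathcal E|$ in place of $\mathcal E$.*

Theorem A applies to the following finitely generated groups, all of which have infinite $m^{\rm BMS}$.

**Corollary C.** *Let $\Gamma$ be finitely generated, torsion-free and geometrically infinite, and suppose the injectivity radius of $M=\Gamma\backslash\mathbb H^3$ is bounded below. Let $\mathcal P$ be tame, and let $E$ be a bounded Borel set whose interior meets $\Lambda$. Then*
$$N_T(E)\asymp\frac{T^2}{(\log T)^{3/2}}\ \text{ if }\Lambda\ne\hat{\mathbb C},\qquad N_T(E)\asymp\frac{T^2}{(\log T)^{1/2}}\ \text{ if }\Lambda=\hat{\mathbb C}.$$
*If $\Lambda=\hat{\mathbb C}$, or if $M$ has exactly one degenerate end, then $\nu$ is unique. In that case, if $\omega_\nu(\partial E)=0$,*
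$$N_T(E)\sim\frac\pi2\operatorname{sk}(\mathcal P)\,\omega_\nu(E)\,T^2\,p_M\big(o,o,\tfrac12\log T\big),$$
*where $p_M$ is the heat kernel of $M$.*

For example, $\mathcal P$ may be the orbit of any circle in $\hat{\mathbb C}\setminus\Lambda$. It may also be the set of boundaries of the round components of $\hat{\mathbb C}\setminus\Lambda$, if there are any. By Ahlfors' finiteness theorem, these form finitely many orbits and have cocompact stabilisers.

Neither hypothesis on the group in Theorem A(1) can be dropped.

**Theorem D.** *In each of the following two cases there are a group $\Gamma$, a tame packing $\Gamma C$ with $C\cap\Lambda=\emptyset$, and discs $E_0,E_1$ such that $N_T(E_0)/N_T(E_1)$ has no limit. Both discs meet $\Lambda$, and their boundaries miss $\Lambda$.*

1. *$\Gamma$ is of divergence type, and $\delta$ is any prescribed number in $(0,1]$.*
2. *$\delta>1$.*

I do not obtain error terms. For non-tame packings I prove only Theorem B.

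**Method.** The proof does not use mixing. Section 2 shows by Selberg's method that $V(x,y;t)$ grows regularly when $\delta>1$. This step is close to [Bo] and [BK], and I claim no novelty for it. The main step is §3: regular growth for all $x,y$ already forces equidistribution, because of a uniqueness lemma for a horospherical Radon transform. Sections 4 and 5 pass from orbit points to circles.

## 2. Regular growth

**Proposition 2.1.** *If $\delta>1$, then $V(x,y;t+a)/V(x,y;t)\to e^{\delta a}$ as $t\to\infty$, for all $x,y\in\mathbb H^3$ and $a\in\mathbb R$.*

*Proof.* For non-zero, non-negative $f,g\in C_c(\mathbb H^3)$ put
$$Q_{f,g}(t)=\iint f(x)g(y)V(x,y;t)\,dx\,dy,\qquad Q_f=Q_{f,f}.$$
By the triangle inequality, there are $c,D>0$ depending on $f,g$ such that
$$c\,V(t-D)\le Q_{f,g}(t)\le c\,V(t+D).\tag{2.1}$$
In particular $\limsup t^{-1}\log Q_f(t)=\delta$.

Let $F=\sum_\gamma f\circ\gamma\in L^2(\Gamma\backslash\mathbb H^3)$. Then $Q_f(t)=\langle A_tF,F\rangle$, where $A_t$ integrates over balls of radius $t$. Parametrise the spectrum of the Laplacian by $s(2-s)$, with $s\in[1,2]\cup(1+i\mathbb R_{\ge0})$. The operator $A_t$ is the function of the Laplacian given by its Selberg transform
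$$h_t(s)=4\pi\int_0^t\frac{\sinh((s-1)r)}{s-1}\,\sinh r\,dr .$$
Hence $Q_f(t)=\int h_t\,d\mu$, where $\mu$ is the finite positive spectral measure of $F$.

Fix $s_1\in(1,2]$. Outside $(s_1,2]$ we have $|h_t(s)|\le h_t(s_1)=O(e^{s_1t})$. On $[s_1,2]$ we have $h_t(s)\sim\pi e^{st}/(s(s-1))$ uniformly. Therefore
$$Q_f(t)=(1+o(1))\int_{(s_1,2]}\frac{\pi e^{st}}{s(s-1)}\,d\mu(s)+O(e^{s_1t}).$$
Comparing exponential growth rates shows that $\mu((s_1,2])>0$ if and only if $s_1<\delta$. So for $1<s_1<\delta$, the integral is over $(s_1,\delta]$ and dominates the error term. All limit points of $Q_f(t+a)/Q_f(t)$ thus lie between $e^{s_1a}$ and $e^{\delta a}$. Letting $s_1\uparrow\delta$ gives $Q_f(t+a)\sim e^{\delta a}Q_f(t)$.

Together with (2.1), this gives $V(t+a)\asymp V(t)$ for each $a$. Hence $Q_{f,g}\asymp V$ for all $f,g$. The identity $2Q_{f,g}=Q_{f+g}-Q_f-Q_g$ now gives $Q_{f,g}(t+a)\sim e^{\delta a}Q_{f,g}(t)$.

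Finally take $f,g$ of integral one, supported in the $\varepsilon$-balls about $x$ and $y$. Then
$$Q_{f,g}(t-2\varepsilon)\le V(x,y;t)\le Q_{f,g}(t+2\varepsilon).$$
So the limit points of the ratio in the statement lie between $e^{\delta(a-4\varepsilon)}$ and $e^{\delta(a+4\varepsilon)}$. Let $\varepsilon\to0$. ∎

The following notation lets us prove Theorems A and B together. Let $\alpha_k$ be finite positive measures with compact support in $[0,\infty)$, and write $\langle f(t)\rangle_k=\int f\,d\alpha_k$. Call the sequence $(\alpha_k)$ *regular* if its total masses tend to $0$, if $\langle V(t)\rangle_k=1$, and if
$$\langle V(x,y;t+a)\rangle_k-e^{\delta a}\langle V(x,y;t)\rangle_k\to0\qquad\text{for all }x,y,a.\tag{2.2}$$
Let $\mathbf D$ denote a Dirac mass. For any $t_k\to\infty$ there are two examples.

**(I)** If $\delta>1$, then $\alpha_k=\mathbf D_{t_k}/V(t_k)$ is regular, by Proposition 2.1.

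**(II)** If $\Gamma$ is of divergence type, then $J(X)=\int_0^Xe^{-\delta t}V(t)\,dt\to\infty$. The sequence $d\alpha_k=J(t_k)^{-1}e^{-\delta t}1_{[0,t_k]}\,dt$ is regular. Indeed, $V(x,y;t)=O(e^{\delta t})$, so a change of variable shows that the difference in (2.2) is $O(1/J(t_k))$.

## 3. Regular growth implies equidistribution

Identify $\hat{\mathbb C}$ with the unit sphere $S\subset\mathbb R^3$, using the ball model centred at $o$. For $x,y\in\mathbb H^3$ define
$$\Phi_{x,y}(\xi,\eta,u)=u+b_\xi(x)+b_\eta(y).$$

**Lemma 3.1.** *Let $\Theta,\Theta'$ be Radon measures on $S\times S\times\mathbb R$, both finite on $\{u\le0\}$. If $(\Phi_{x,y})_*\Theta=(\Phi_{x,y})_*\Theta'$ for all $x,y$, then $\Theta=\Theta'$.*

*Proof.* Put $\Xi=\Theta-\Theta'$. If $x$ lies at signed distance $r$ from $o$ in the direction $v\in S$, then $e^{b_\xi(x)}=\cosh r\,(1-\tanh r\;v\cdot\xi)$. The factor $\cosh r$ only translates $\Phi_{x,y}$. So the hypothesis gives
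$$\int F\big(u+\log(1+p\,v\cdot\xi)+\log(1+p'\,v'\cdot\eta)\big)\,d\Xi=0$$
for all $F\in C_c^\infty(\mathbb R)$, $v,v'\in S$ and $p,p'\in(-1,1)$.

Let $P_m(X)=X(X-1)\cdots(X-m+1)$, with $P_0=1$. By induction,
$$\partial_p^m\,F(u+\log(1+pc))=c^m(1+pc)^{-m}\,(P_m(\partial)F)(u+\log(1+pc)).$$
Differentiate the integral $m$ times in $p$ and $n$ times in $p'$ at $p=p'=0$. This gives
$$\int(v\cdot\xi)^m(v'\cdot\eta)^n\,\big(P_m(\partial)P_n(\partial)F\big)(u)\,d\Xi=0 .$$
Let $\kappa$ be the projection to the $u$-axis of $(v\cdot\xi)^m(v'\cdot\eta)^n\,\Xi$. Then $P_m(-\partial)P_n(-\partial)\kappa=0$ as a distribution. Hence $\kappa$ has a density that is a finite sum $\sum_{j\ge0}(a_j+a_j'u)e^{-ju}$.

Such a function is integrable on $(-\infty,0]$ only if it vanishes identically. Since $\kappa$ has finite total variation there, $\kappa=0$. The functions $(v\cdot\xi)^m(v'\cdot\eta)^n$ span the polynomials on $S\times S$, so $\Xi=0$ by the Stone–Weierstrass theorem. ∎

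For a regular sequence $(\alpha_k)$, define measures on $\overline{\mathbb H}\times\overline{\mathbb H}\times\mathbb R$ by
$$\Theta_k=\Big\langle\sum_{\gamma\in\Gamma}\mathbf D_{(\gamma o,\ \gamma^{-1}o,\ |\gamma|-t)}\Big\rangle_k .$$

**Proposition 3.2.** *Along a subsequence, $\Theta_k$ converges to $\Theta=\theta\otimes\delta e^{\delta u}du$, where $\theta$ is a symmetric probability measure on $\Lambda\times\Lambda$. The convergence holds against every bounded Borel function that vanishes for large positive $u$ and is continuous $\Theta$-almost everywhere.*

*For every Borel set $B$, the measure $\theta(\,\cdot\times B)$ is conformal. If $\Gamma$ has a unique conformal probability measure $\nu$, then $\theta=\nu\otimes\nu$.*

*Proof.* By (2.2), $\Theta_k\{u\le a\}\to e^{\delta a}$ for every $a$. So a subsequence converges vaguely to some $\Theta$, no mass escapes to $u=-\infty$, and $\Theta\{u\le a\}=e^{\delta a}$. This gives the stated mode of convergence.

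The total masses of the $\alpha_k$ tend to $0$, so any finite set of elements $\gamma$ can be ignored. Hence $\Theta$ is carried by $\Lambda\times\Lambda\times\mathbb R$. The substitution $\gamma\mapsto\gamma^{-1}$ shows that it is symmetric.

*Product structure.* We have the exact identity
$$d(x,\gamma y)=|\gamma|+b_{\gamma y}(x)+b_{\gamma^{-1}o}(y).$$
As $\gamma\to\infty$, the Euclidean distance between $\gamma y$ and $\gamma o$ in the ball model tends to $0$. So $b_{\gamma y}(x)-b_{\gamma o}(x)\to0$. It follows that $(\Phi_{x,y})_*\Theta$ is the vague limit of the measures $\langle\sum_\gamma\mathbf D_{d(x,\gamma y)-t}\rangle_k$.

By (2.2), these measures give $(-\infty,a]$ mass $c_ke^{\delta a}+o(1)$, where $c_k=\langle V(x,y;t)\rangle_k$ is bounded. Thus $(\Phi_{x,y})_*\Theta$ is a multiple of $e^{\delta u}du$.

Let $\tau_a$ be translation by $a$ in the variable $u$. Then $\Theta$ and $e^{\delta a}(\tau_a)_*\Theta$ have the same image under every $\Phi_{x,y}$. By Lemma 3.1 they are equal. So $e^{-\delta u}\Theta$ is translation invariant, which means that $\Theta=\theta\otimes\delta e^{\delta u}du$ for a probability measure $\theta$.

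*Conformality.* Fix $g\in\Gamma$ and substitute $g^{-1}\gamma$ for $\gamma$ in $\Theta_k$. We have $|g^{-1}\gamma|=|\gamma|+b_{\gamma o}(go)$, and the Euclidean distance between $\gamma^{-1}go$ and $\gamma^{-1}o$ tends to $0$. So $\Theta$ is invariant under
$$(\xi,\eta,u)\mapsto(g^{-1}\xi,\ \eta,\ u+b_\xi(go)).$$
Evaluating on $g^{-1}A\times B\times(-\infty,0]$ gives
$$\theta(g^{-1}A\times B)=\int_{A\times B}e^{-\delta b_\xi(go)}\,d\theta .$$
So $\theta(\cdot\times B)$ is conformal. If $\nu$ is unique, then $\theta(A\times B)=\nu(A)\,\theta(\Lambda\times B)$, and symmetry gives $\theta(\Lambda\times B)=\nu(B)$. ∎

In particular, if $\delta>1$ and $\nu$ is unique, then
$$\frac1{V(t)}\sum_{|\gamma|\le t}\mathbf D_{(\gamma o,\gamma^{-1}o)}\to\nu\otimes\nu .$$
Roblin [Ro] proved this when $m^{\rm BMS}$ is finite.

## 4. From orbit points to circles

For compact $K\subset\mathbb H^3$ put
$$n_K(t)=\#\{C\in\mathcal P: d(C)\le t,\ x_C\notin\Gamma K\}.$$
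Suppose $(\alpha_k)$ is regular and $\Theta_k\to\theta\otimes\delta e^{\delta u}du$. Define a possibly infinite measure on $\Lambda$ by
$$\lambda(A)=\sum_i\int_{A\times(\Lambda\setminus C_i)}\chi_i(\pi_{C_i}\eta)\,\rho_{C_i}(\eta)^\delta\,d\theta(\xi,\eta).\tag{4.1}$$
If $\theta=\nu\otimes\nu$, then $\lambda=\operatorname{sk}(\mathcal P)\,\nu$.

**Proposition 4.1.** *We have $\lambda\neq0$, and for every bounded $E\subset\mathbb C$,*
$$\liminf_k\langle N_{e^t}(E)\rangle_k\ge\omega_\lambda(E^\circ).$$
*Suppose in addition that*
$$\inf_K\ \limsup_k\ \langle n_K(t+a)\rangle_k=0\qquad\text{for every }a\ge0.\tag{T}$$
*Then $\lambda$ is finite and conformal, and $\limsup_k\langle N_{e^t}(E)\rangle_k\le\omega_\lambda(\overline E)$.*

*Proof.* A circle containing $\Lambda$ is $\Gamma$-invariant. Since $\mathcal P$ is infinite, some $C_i$ does not contain $\Lambda$. The second marginal of $\theta$ is conformal, so it has support $\Lambda$. Hence $\lambda\ne0$.

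*Step 1: truncation.* Let $\zeta:\mathbb H^3\to[0,1]$ be continuous, $\Gamma$-invariant, and compactly supported modulo $\Gamma$. By local finiteness, $\hat C_i\cap\operatorname{supp}\zeta$ is compact modulo $\Gamma_{C_i}$. The map $\pi_{C_i}$ is proper, so
$$\psi_i=(\chi_i\zeta)\circ\pi_{C_i}$$
is continuous with compact support in $\overline{\mathbb H}\setminus C_i$.

Define $\lambda^\zeta$ by (4.1) with $\chi_i\zeta$ in place of $\chi_i$. It is finite and conformal by Proposition 3.2. Let $N_T^\zeta(E)$ be the count $N_T(E)$ with each circle $C$ given weight $\zeta(x_C)$.

The definitions give
$$x_{\gamma C}=\gamma\,\pi_C(\gamma^{-1}o),\qquad d(\gamma C)=|\gamma|-\log\rho_C(\gamma^{-1}o).\tag{4.2}$$
By the first identity, the sum of $\psi_i(\gamma^{-1}o)$ over a coset $\gamma\Gamma_{C_i}$ equals $\zeta(x_{\gamma C_i})$. Hence
$$N_T^\zeta(E)=\sum_i\sum_{\gamma\in\Gamma}\psi_i(\gamma^{-1}o)\,1\big[\gamma C_i\cap E\ne\emptyset,\ r(\gamma C_i)>1/T\big].$$

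Let $\phi\ge0$ be continuous on $\overline{\mathbb H}$. Apply Proposition 3.2 to the functions $\psi_i(\eta)\,1[e^u\le\phi(\xi)\rho_{C_i}(\eta)]$, whose discontinuities form a $\Theta$-null set. By (4.2),
$$\Big\langle\sum_i\sum_\gamma\psi_i(\gamma^{-1}o)\,1\big[e^{d(\gamma C_i)-t}\le\phi(\gamma o)\big]\Big\rangle_k\longrightarrow\int\phi^\delta\,d\lambda^\zeta .\tag{4.3}$$

*Step 2: Euclidean radii.* In this step we consider only pairs $(i,\gamma)$ with $\psi_i(\gamma^{-1}o)\neq0$. For these, $x_{\gamma C_i}$ stays within bounded distance of $\gamma o$. So if $\gamma o\to\xi\in\hat{\mathbb C}$, the circle $\gamma C_i$ shrinks to $\xi$. A circle with centre $c$ and radius $r$ satisfies $\sinh d(C)=\big|1+|c|^2-r^2\big|/(2r)$. Therefore
$$r(\gamma C_i)\,e^{d(\gamma C_i)}\to1+|\xi|^2\qquad\text{as }\gamma o\to\xi\in\mathbb C.\tag{4.4}$$

Suppose first that $\phi>1+|z|^2$ on $\overline E$. By (4.4) and compactness, with finitely many exceptions,
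$$\gamma C_i\cap E\ne\emptyset\quad\Longrightarrow\quad r(\gamma C_i)e^{d(\gamma C_i)}<\phi(\gamma o).$$
So (4.3) gives $\limsup_k\langle N^\zeta_{e^t}(E)\rangle_k\le\int\phi^\delta d\lambda^\zeta$.

Suppose instead that $\operatorname{supp}\phi\cap\hat{\mathbb C}\subset E^\circ$ and $\phi<1+|z|^2$ on $\mathbb C$. With finitely many exceptions,
$$\phi(\gamma o)>0\quad\Longrightarrow\quad\gamma C_i\subset E\ \text{ and }\ r(\gamma C_i)e^{d(\gamma C_i)}>\phi(\gamma o).$$
So $\liminf_k\langle N^\zeta_{e^t}(E)\rangle_k\ge\int\phi^\delta d\lambda^\zeta$.

Optimising over $\phi$ in both cases gives
$$\omega_{\lambda^\zeta}(E^\circ)\le\liminf_k\langle N^\zeta_{e^t}(E)\rangle_k\le\limsup_k\langle N^\zeta_{e^t}(E)\rangle_k\le\omega_{\lambda^\zeta}(\overline E).\tag{4.5}$$

*Step 3: removing the truncation.* We have $N_T\ge N_T^\zeta$, and $\lambda^\zeta\uparrow\lambda$ as $\zeta\uparrow1$. This proves the lower bound.

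Now assume (T). Taking $\phi=1$ in (4.3) gives
$$\lambda^\zeta(\Lambda)=\lim_k\Big\langle\sum_{d(C)\le t}\zeta(x_C)\Big\rangle_k .$$
Choose $K$ with $\limsup_k\langle n_K(t)\rangle_k\le1$, and a cutoff $\zeta_0$ equal to $1$ on $\Gamma K$. Then $\lambda^\zeta(\Lambda)\le\lambda^{\zeta_0}(\Lambda)+1$ for every $\zeta$. So $\lambda$ is finite, and it is conformal as an increasing limit of conformal measures.

Let $t\ge0$, and suppose $C$ meets $E$ and $r(C)>e^{-t}$. Then $\hat C$ has a point at height $e^{-t}$ above the closed $1$-neighbourhood of $E$. So $d(C)\le t+a$, where $a\ge0$ depends only on $E$. Hence, whenever $\zeta=1$ on $\Gamma K$,
$$N_{e^t}(E)\le N_{e^t}^\zeta(E)+n_K(t+a).$$
The upper bound now follows from (4.5) and (T). ∎

## 5. Proofs of Theorems A and B

It remains to verify (T).

### 5.1. Tame packings

Let $D=\max_id(C_i)$, and let $Z$ be the closed $(D+1)$-neighbourhood of the convex hull of $\Gamma o$. The set $Z$ is convex and $\Gamma$-invariant, and it lies within bounded distance of the convex hull of $\Lambda$.

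Each plane $\hat C$, $C\in\mathcal P$, contains a point $y_C$ within distance $D$ of $\Gamma o$. The triangle $o,x_C,y_C$ has a right angle at $x_C$, so $x_C$ is within distance $1$ of the segment $[o,y_C]$. Hence $x_C\in Z$.

If $\Gamma$ is geometrically finite, then $Z$ is covered by the translates of a compact set and of finitely many horoballs at bounded parabolic points [Bw]. So every packing of such a group is tame.

**Lemma 5.1.** *Let $\delta>1$ and let $\mathcal P$ be tame. For every $\varepsilon>0$ there is a compact $K$ such that $n_K(t)\le\varepsilon V(t)$ for all $t$.*

*Proof.* Fix $s\in(1,\delta)$. By Proposition 2.1, $V(t+1)\ge e^sV(t)$ for large $t$. Also $V(t)=0$ for $t<0$. Hence
$$V(t-a)\ll e^{-sa}V(t)\qquad\text{uniformly in }t\in\mathbb R,\ a\ge0.\tag{5.1}$$

Consider one of the horoballs $H_j$ in the definition of tameness. Use half-space coordinates $(z,h)$ in which its centre is $\infty$. Let $L\subset\mathbb C$ be the group of translations in $\Gamma$; it has finite index in the stabiliser of $\infty$. We need two facts.

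* The orbit $\Gamma o$ has height at most some $h_0$. Otherwise, conjugates of a fixed translation would move $o$ by arbitrarily small positive distances, contradicting discreteness.
* For each $h'$, the vertical projection of $Z\cap\{h\le h'\}$ is bounded modulo $L$. This is trivial if $L$ has rank two. In rank one, $\Lambda\setminus\{\infty\}$ lies in a strip parallel to $L$, and $Z$ is within bounded hyperbolic distance of the vertical slab over that strip.

By the second fact, $Z\cap H_j\cap\{h\le R\}$ is relatively compact modulo $L$ for every $R$. So it suffices to prove the following: for large $R$, the number of $C\in\mathcal P$ with $d(C)\le t$ and $x_C\in\Gamma\{h>R\}$ is $O(R^{1-s}V(t))$, uniformly in $t$.

For such a circle, choose $g\in\Gamma$ with $gx_C\in\{h>R\}$, and put $C^*=gC$. Then
$$gx_C=\pi_{C^*}(go),\qquad d(go,\hat C^*)\le t.$$
The convex set $\hat C^*\cap Z$ contains $gx_C$. It also contains $y_{C^*}$, whose height is at most $h_1=e^Dh_0$. So for $R>h_1$ it meets $Z\cap\{h=h_1\}$, which is compact modulo $L$. By local finiteness, after multiplying $g$ on the left by an element of $L$, the circle $C^*$ belongs to a finite list independent of $R$ and $t$.

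Take $R$ larger than all finite radii in this list. Then $C^*$ is a line. Fix one of these lines, and choose Euclidean coordinates in which $C^*=\mathbb R$. Local finiteness gives $\operatorname{Im}L=\tau\mathbb Z$ for some $\tau\ge0$.

Write $go=(z,h)$ and $y=|\operatorname{Im}z|$. The point $\pi_{C^*}(go)$ has height $\sqrt{y^2+h^2}$, and $\sinh d(go,\hat C^*)=y/h$. So for $R\ge2h_0$,
$$y\ge R/2,\qquad h\ge ye^{-t}.$$
Write $g=lg_0$ with $l\in L$, $g_0o=(z_0,h)$ and $|z_0|\le A$, where $A$ is a constant. Let $\operatorname{Im}l=m\tau$ with $m\in\mathbb Z$. For $R\ge8A$ we get $|m|\tau\ge R/4$ and $y\ge|m|\tau/2$. In particular there are no such circles if $\tau=0$.

If $\tau>0$, then
$$|g_0|\le\log(1/h)+O(1)\le t-\log|m|+O(1).$$
The circle $C=g_0^{-1}(\mathbb R-im\tau)$ is determined by the pair $(m,g_0)$. By (5.1), the number of such circles is at most
$$\sum_{|m|\ge R/(4\tau)}V\big(t-\log|m|+O(1)\big)\ll V(t)\sum_{|m|\ge R/(4\tau)}|m|^{-s}\ll R^{1-s}V(t).\qquad∎$$

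**Proof of Theorem A.** Given $T_k\to\infty$, use the regular sequence (I) with $t_k=\log T_k$. Lemma 5.1 gives (T). By Propositions 3.2 and 4.1, there are a subsequence and a conformal measure $\lambda\neq0$ such that, for all bounded $E$,
$$\omega_\lambda(E^\circ)\le\liminf_k\frac{N_{T_k}(E)}{V(\log T_k)}\le\limsup_k\frac{N_{T_k}(E)}{V(\log T_k)}\le\omega_\lambda(\overline E)<\infty .$$
This gives the convergence in part 2. If $E^\circ$ meets $\Lambda$, the left side is positive. Since the sequence $T_k$ was arbitrary, $N_T(E)\asymp V(\log T)$.

If $\nu$ is unique, then $\lambda=\operatorname{sk}(\mathcal P)\nu$ for every such subsequence. This proves part 1. ∎

### 5.2. Packings of finite skinning size

The next lemma combines Sullivan's shadow argument [S1] with a Vitali selection.

**Lemma 5.2.** *Suppose $\operatorname{sk}(\mathcal P)<\infty$. For every $\varepsilon>0$ there are a compact $K$ and countably many numbers $a_j\ge0$ such that*
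$$\sum_je^{-\delta a_j}\le\varepsilon,\qquad n_K(t)\le\sum_jV(t-a_j)\quad\text{for all }t.$$

*Proof.* It suffices to treat one orbit $\Gamma C$, with $C=C_i$. Write $\pi=\pi_C$, $\chi=\chi_i$ and $\ell(\gamma)=d(\gamma o,\hat C)$. The circles $\gamma^{-1}C$ correspond to the cosets $\Gamma_C\gamma$. Thus $n_K(t)$ counts the cosets with $\ell(\gamma)\le t$ and $\pi(\gamma o)\notin\Gamma K$. The measure $\sigma=\rho_C^\delta\,\nu$ on $\hat{\mathbb C}\setminus C$ is $\Gamma_C$-invariant.

*Shadows.* Let $O(\gamma)$ be the set of $\eta\in\hat{\mathbb C}\setminus C$ for which the ray $[\pi\eta,\eta)$ meets the ball $B(\gamma o,R)$. For such $\eta$ we have $d(\pi\eta,\pi(\gamma o))\le R$.

Since $\nu$ is not a point mass, there are $\varepsilon_0,c_0>0$ such that the complement of every spherical disc of radius $\varepsilon_0$ has measure at least $c_0$. Fix $R$ large, and then $\ell_0\ge4R$ large. If $\ell(\gamma)\ge\ell_0$, the plane $\gamma^{-1}\hat C$ is small as seen from $o$, so $\gamma^{-1}O(\gamma)$ contains such a complement. Thus $\gamma_*\nu(O(\gamma))\ge c_0$. On $O(\gamma)$ we have
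$$\frac{d\sigma}{d\gamma_*\nu}(\eta)\ge e^{-\delta\, d(\pi\eta,\gamma o)}\ge e^{-\delta(\ell(\gamma)+R)}.$$
Hence
$$\sigma(O(\gamma))\ge c_0e^{-\delta R}e^{-\delta\ell(\gamma)}\qquad\text{if }\ell(\gamma)\ge\ell_0.\tag{5.2}$$

*Selection.* Let $K'$ be a large compact set. Choose a compact $K$ containing the $R$-neighbourhood of $K'$, and containing $x_{C'}$ for the finitely many $C'\in\Gamma C$ with $d(C')<\ell_0$.

List the cosets with $\pi(\gamma o)\notin\Gamma K$ in non-decreasing order of $\ell$. This is possible by local finiteness. Retain a coset if $\Gamma_CO(\gamma)$ is disjoint from the corresponding sets of all previously retained cosets. Let $\gamma_j$ represent the retained cosets, and put $a_j=\ell(\gamma_j)-4R\ge0$.

Every listed coset has a representative $\gamma$ such that, for some $j$, the sets $O(\gamma)$ and $O(\gamma_j)$ meet and $\ell(\gamma_j)\le\ell(\gamma)$. The points $\gamma o$ and $\gamma_jo$ are then within $R$ of one ray normal to $\hat C$. So
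$$|\gamma_j^{-1}\gamma|\le\ell(\gamma)-\ell(\gamma_j)+4R .$$
This proves $n_K(t)\le\sum_jV(t-a_j)$.

By the same inequality and the selection rule, each point lies in $hO(\gamma_j)$ for at most $V(4R)$ pairs $(h,j)$ with $h\in\Gamma_C$. All these sets lie in $\{\eta:\pi\eta\notin\Gamma K'\}$. Therefore
$$\sum_j\sigma(O(\gamma_j))=\sum_{j,h}\int_{hO(\gamma_j)}\chi\circ\pi\,d\sigma\le V(4R)\int_{\pi\eta\notin\Gamma K'}\chi\circ\pi\,d\sigma .$$
The right side tends to $0$ as $K'$ grows, because the skinning size is finite. Now apply (5.2). ∎

**Proof of Theorem B.** Use the regular sequence (II). For $a\ge0$, Lemma 5.2 and a change of variable give
$$\langle n_K(t+a)\rangle_k\le\varepsilon\,e^{\delta a}\,\frac{J(t_k+a)}{J(t_k)}\longrightarrow\varepsilon e^{\delta a}.$$
So (T) holds. Since $\nu$ is unique, Propositions 3.2 and 4.1 give $\langle N_{e^t}(E)\rangle_k\to\operatorname{sk}(\mathcal P)\,\omega_\nu(E)$. This is the first assertion.

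If $\delta>1$, the lower bound in Proposition 4.1 also applies to the sequences (I). It shows that the negative part $\mathcal E^-(t)$ tends to $0$. Since $|\mathcal E|=\mathcal E+2\mathcal E^-$ and $\int_0^\infty w\,dt=\infty$, the second assertion follows. ∎

**Remark.** If $m^{\rm BMS}$ is finite, then $V(x,y;t)\sim c(x,y)e^{\delta t}$ by [Ro]. In that case (I) is regular for every $\delta>0$, and Lemma 5.2 gives (T). So the same argument recovers the Oh–Shah formula under their hypotheses.

## 6. Proof of Corollary C

For these groups Boulanger [Bo, §1] proved that
$$V(t)\sim p_M(o,o,t/2)\operatorname{vol}B(o,t).$$
He also proved that $V(t)\asymp e^{2t}t^{-1/2}$ if $\Lambda=\hat{\mathbb C}$, and $V(t)\asymp e^{2t}t^{-3/2}$ otherwise. In particular $\delta=2$. Since $\operatorname{vol}B(o,t)\sim\frac\pi2e^{2t}$, Theorem A reduces the corollary to the uniqueness of $\nu$.

If $\Lambda=\hat{\mathbb C}$, the estimate for $V$ shows that $\Gamma$ is of divergence type, so $\nu$ is unique.

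Suppose $M$ has exactly one degenerate end. We use Sullivan's Harnack argument [S2]. There are no cusps, so this is the only end of $\overline M=\Gamma\backslash(\overline{\mathbb H}\setminus\Lambda)$. By the tameness theorem [Ag, CG] and Canary's theorem [Ca], the end has a product neighbourhood containing a sequence of simplicial hyperbolic surfaces $S_n$ that leave every compact set. Each $S_n$ is homotopic within that neighbourhood to its cross-section. The injectivity radius bound makes their diameters uniformly bounded. They cut off relatively compact regions $W_n$ that exhaust $\overline M$.

Let $u,v$ be positive harmonic functions on $M$ that extend continuously by $0$ to $\partial\overline M$. Harnack's inequality gives $\max_{S_n}u/v\le A\min_{S_n}u/v$, with $A$ independent of $n,u,v$. The maximum principle on $W_n$ then gives
$$\sup_Mu/v\le A\inf_Mu/v.\tag{6.1}$$
Put $c=\inf_Mu/v$. If $u-cv$ were not identically zero, it would be positive, and the pair $(u-cv,\,v)$ would contradict (6.1). So $u=cv$.

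A conformal probability measure $\nu$ is determined by its Poisson integral $\int e^{-2b_\xi(x)}d\nu(\xi)$. This is a harmonic function of the kind just considered, with value $1$ at $o$. So $\nu$ is unique. ∎

## 7. Proof of Theorem D

### 7.1. Configurations

A *configuration* $F$ is a family of closed discs $D_i$, with centres $c_i$ and radii $r_i$, such that the concentric discs of radii $10r_i$ are pairwise disjoint and lie in the unit disc. We say that $F$ is *in $U$* if these enlarged discs lie in the interior of $U$.

The involution $g_i(z)=c_i+r_i^2/(z-c_i)$ exchanges the inside and outside of $D_i$. By ping-pong, the $g_i$ generate a discrete free product $\Gamma_F$ of groups of order two. Its limit set lies in $\overline{\bigcup D_i}$. Let $\delta_F$ be its critical exponent.

Put $C=\{|z|=10\}$ and $\mathcal P_F=\Gamma_FC$. Since $C$ misses the limit set, (4.2) shows that $\mathcal P_F$ is locally finite and tame. Its skinning size is finite for the same reason.

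We have $r_i^2/10\le r(g_iC)\le r_i^2/9.9$. For $j\ne i$ we have $|g_i'|\le r_i^2/(81\max(r_i,r_j)^2)$ on $D_j$. So for a reduced word $\gamma=g_{i_1}\cdots g_{i_m}$, the chain rule gives
$$r(\gamma C)\le81^{1-m}\,r_{i_p}^2/9.9\qquad\text{for every }p\le m.\tag{7.1}$$
To see this, bound the maximum in the $l$-th factor below by $r_{i_l}$ for $l<p$ and by $r_{i_{l+1}}$ for $l\ge p$. The product then telescopes.

If $F$ is finite with at least three discs, then $\Gamma_F$ is non-elementary and convex cocompact. We use the following standard facts about it.

* $\Gamma_F$ is of divergence type and its limit set has Hausdorff dimension $\delta_F$. The measure $\omega_\nu$ is a multiple of the $\delta_F$-dimensional Hausdorff measure on the limit set [S1].
* $\delta_F$ depends continuously on the centres and radii (see [Mc]).
* $|\gamma'(z)|\asymp e^{-|\gamma|}$ uniformly on compact subsets of $\mathbb C\setminus\bigcup D_i$.

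Consequently, on such a compact set, the series
$$R_F(s,z)=\sum_{\gamma\in\Gamma_F\setminus\{1\}}|\gamma'(z)|^s$$
is bounded if $s>\delta_F$ and infinite otherwise.

**Lemma 7.1.** *Let $F$ be finite with $\delta_F<s$. Let $U$ be a closed square in the unit disc that misses the enlarged discs of $F$. There is $\varepsilon>0$ such that $\delta_{F\cup G}<s$ for every finite configuration $G$ in $U$ satisfying*
$$\sum_{i\in G,\ z\notin D_i}|g_i'(z)|^s\le\varepsilon\quad\text{for all $z$ in $C$ or in a disc of $F\cup G$}.\tag{7.2}$$

*Proof.* By the chain rule, $R_G(s,\cdot)\le\varepsilon/(1-\varepsilon)$ on $C$ and on the discs of $F$. Also $R_F(s,\cdot)\le A$ on $C\cup U$, for some finite $A$. Every non-trivial element of $\Gamma_{F\cup G}$ is an alternating product of non-trivial elements of $\Gamma_F$ and $\Gamma_G$. So $R_{F\cup G}(s,\cdot)$ is finite on $C$ as soon as $A\varepsilon/(1-\varepsilon)<1$. ∎

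There is a finite configuration $G_*$ with $\delta_{G_*}>1$. Take an $n\times n$ grid of discs of radius $r$ and spacing $21r$. On each $D_j$ we have $\sum_{i\neq j}|g_i'|\gg\log n$. So for large $n$ and some $s>1$, we have $\sum_{i\ne j}|g_i'|^s\ge2$ on each $D_j$. Then $R_{G_*}(s,\cdot)$ is infinite. Translating or scaling a configuration conjugates its group, so arbitrarily small copies of $G_*$ have the same exponent.

### 7.2. The common scheme

Fix disjoint open discs $E_0,E_1$ in the unit disc. Choose pairwise disjoint closed squares $U_k,U_k'$ $(k\ge0)$ inside one compact subset of $E_0\cup E_1$, with $U_k\subset E_{k\bmod2}$.

We construct increasing finite configurations $F_k$ in these squares, and numbers $T_k\to\infty$, with the following property for $k\ge1$.

$(*)$ At least $4/5$ of the circles of $\mathcal P_{F_k}$ of radius greater than $1/T_k$ lie in $U_k$.

In both constructions the new discs can be taken arbitrarily small. We require $r_i^2<1/T_k$ for all discs added after stage $k$. By (7.1), they create no new circle of radius greater than $1/T_k$.

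Let $\Gamma$ be the group of $\bigcup_kF_k$. For the packing $\Gamma C$, the ratio $N_{T_k}(E_0)/N_{T_k}(E_1)$ is then at least $4$ for even $k$ and at most $1/4$ for odd $k$. Both discs meet $\Lambda$, and their boundaries miss it. So it remains to construct the $F_k$ in each case.

### 7.3. Case 1

Fix $\delta\in(0,1]$. Let $F_0$ consist of three discs in $U_0$ with radii so small that $\delta_{F_0}<\delta$. Given $F_{k-1}$ with exponent less than $\delta$, we make two additions.

*First we make the Poincaré series large.* Place a small copy of $G_*$ in $U_k'$, multiply its radii by $\tau\in(0,1]$, and add it to $F_{k-1}$. The resulting exponent is continuous in $\tau$. It exceeds $1$ at $\tau=1$, and by Lemma 7.1 it is less than $\delta$ for small $\tau$.

Let $\tau_*$ be the least $\tau$ at which the exponent equals $\delta$. At $\tau_*$ the series $\sum_\gamma e^{-\delta|\gamma|}$ diverges. By Fatou's lemma, a value of $\tau$ slightly below $\tau_*$ gives a configuration $F'$ with
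$$\delta_{F'}<\delta,\qquad\sum_{\gamma\in\Gamma_{F'}}e^{-\delta|\gamma|}\ge k.$$

*Next we add many circles of the same size.* Choose $\delta_{F'}<s_1<s_2<\delta$. Let $G$ consist of $n^2$ discs of radius $r=n^{-1/s_1}$, centred on a square grid of spacing $\asymp1/n$ in the middle of $U_k$. Since $s_1<1$, this is a configuration in $U_k$ for large $n$. Since $s_2<1$, the sum (7.2) with $s=s_2$ is
$$\ll r^{2s_2}\sum_{v\in\mathbb Z^2,\ 0<|v|\le2n}(|v|/n)^{-2s_2}\ll n^2r^{2s_2}=r^{2(s_2-s_1)}\to0 .$$
So for large $n$, Lemma 7.1 shows that $F_k=F'\cup G$ has exponent less than $\delta$.

Put $T_k=11/r^2$. By (7.1), the circles of $\mathcal P_{F_k}$ of radius greater than $1/T_k$ are the $n^2$ circles $g_iC\subset U_k$, $i\in G$, together with circles of $\mathcal P_{F'}$. By the Oh–Shah theorem, the latter number $O(T_k^{\delta_{F'}})=o(n^2)$. So $(*)$ holds for large $n$.

The Poincaré series of $\Gamma$ diverges at $\delta$ by construction. A weak limit of the conformal probability measures of the groups $\Gamma_{F_k}$ satisfies the conformality relation for all of $\Gamma$, with exponent $\lim_k\delta_{F_k}\le\delta$. Any such exponent is at least the critical exponent of $\Gamma$ [S1]. Hence $\Gamma$ has critical exponent $\delta$ and is of divergence type.

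### 7.4. Case 2

Choose $1<s_1<s_2<\dots<\delta_{G_*}$. Shrinking the radii of $G_*$ gives, by continuity, a configuration of exponent $s_k$. Let $G_k$ be a small copy of it at the centre of $U_k$, and put $F_k=G_1\cup\dots\cup G_k$.

For a fixed finite configuration $G$ and $s>\delta_G$, we have $R_G(s,z)=O(|z|^{-2s})$ as $z\to\infty$. This is because $\gamma'(z)$ is a constant multiple of $(z-\gamma^{-1}\infty)^{-2}$. So we may take the copy $G_k$ small enough that
$$R_{G_k}(s,z)\le10^{-k}\qquad\text{for all }s\ge s_{k+1},\ z\in\mathbb C\setminus U_k .$$
Since $\sum_{j\ge1}10^{-j}=1/9$, the chain rule gives, for $k\ge2$,
$$R_{F_{k-1}}(s,z)\le\sum_{m\ge1}9^{-m}=\frac18\qquad\text{for all }s\ge s_k,\ z\in U_k .$$
In particular $\delta_{F_{k-1}}<s_k\le\delta_{F_k}$.

Let $\omega$ be the measure $\omega_\nu$ of the group $\Gamma_{F_k}$. It vanishes on the limit set of $\Gamma_{F_{k-1}}$, which has smaller dimension. Every other limit point of $\Gamma_{F_k}$ lies in $\Gamma_{F_{k-1}}U_k$. Therefore
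$$\omega(\mathbb C)\le\int_{U_k}\big(1+R_{F_{k-1}}(\delta_{F_k},z)\big)\,d\omega(z)\le\frac98\,\omega(U_k).$$
For $k=1$ we simply have $\omega(\mathbb C)=\omega(U_1)$. The Oh–Shah theorem for $\Gamma_{F_k}$ now gives $(*)$ for all sufficiently large $T_k$. Finally, the critical exponent of $\Gamma$ is at least $s_1>1$. ∎
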